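\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\boldit}[1]{\textit{\textbf{#1}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Surgery graphs for arbitrary degree partitions]{Connected components of surgery graphs for arbitrary degree partitions}
\author{Claude}
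\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unicellular graph is an embedded graph that cuts a closed surface into one disk. We classify unicellular graphs up to surgery, in every genus and for every degree partition. Outside an explicit hyperelliptic family, there is one class if some degree is odd, and the mod-$2$ homology class is a complete invariant if all degrees are even. We also describe the hyperelliptic classes, of which there are infinitely many in each genus at least two. This settles a question of Salter and Sane, who treated $4$-valent graphs. As an application, we show that up to homeomorphism a linear number of surgeries always suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ denote the closed oriented surface of genus $g$. A \boldit{unicellular graph} is a finite graph $G\subset\Sigma_g$ with at least one edge, taken up to isotopy, that cuts the surface into one disk. Its \boldit{degree partition} $d$ lists the degrees of its vertices; we allow degrees $1$ and $2$. Sane \cite{San19} introduced an operation called \emph{surgery}, which reconnects edges along a band and preserves $d$. Joining graphs that differ by a surgery defines the \emph{topological surgery graph} $\tK_{d,g}$. Its quotient by the mapping class group $\Mod(\Sigma_g)$ is the \emph{combinatorial surgery graph} $\K_{d,g}$, whose vertices are called \emph{unicellular maps}. We write $\Mod(\Sigma_g)[G]$ for the stabilizer of the component of $\tK_{d,g}$ containing $G$.

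When all degrees are even, $G$ has a homology class $[G]\in H_1(\Sigma_g;\Z/2\Z)$, which is nonzero and unchanged by surgery. Write $\Mod(\Sigma_g)[x]$ for the stabilizer of a class $x$. Salter and Sane \cite{SS} proved that $[G]$ is a complete invariant for $d=(4,\dots,4)$ and $g\ge3$, and left open whether it is complete for other even partitions. Earlier, Sane \cite{San20} had shown that $\tK_{d,g}$ is connected for $d=(3,\dots,3)$ and $g\ge2$.

We determine the components for all $d$ and $g$. One family has to be set apart. For $n\ge2$, gluing opposite sides of a $2n$-gon gives a unicellular graph that we call \boldit{antipodal}. It has one vertex of degree $4g$ if $n=2g$, and two vertices of degree $2g+1$ if $n=2g+1$. A graph is \boldit{exceptional} if it is obtained from an antipodal graph by inserting $k\ge0$ vertices of degree $2$. Our main result is the following.

\begin{maintheorem}\label{thm:main}
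Let $g\ge0$, and let $G$ and $G'$ be non-exceptional unicellular graphs on $\Sigma_g$ with the same degree partition $d$.
\begin{enumerate}
\item If some entry of $d$ is odd, then $G$ and $G'$ are connected by surgeries, and $\Mod(\Sigma_g)[G]=\Mod(\Sigma_g)$.
\item If every entry of $d$ is even, then $G$ and $G'$ are connected by surgeries if and only if $[G]=[G']$, and $\Mod(\Sigma_g)[G]=\Mod(\Sigma_g)[x]$ for $x=[G]$.
\end{enumerate}
\end{maintheorem}

If $G$ is exceptional, the half-turn of the $2n$-gon is a hyperelliptic involution $\iota$ fixing the center $p$ of the polygon. For $g\ge2$, the centralizer of $\iota$ in $\Mod(\Sigma_g)$ maps onto the mapping class group of the sphere $\Sigma_g/\iota$ with its $2g+2$ branch points. Let $\Pi_G$ be the preimage of the subgroup that pushes $p$ around the other branch points. For $g=1$, let $\Pi_G$ be the level-$2$ subgroup of $\SL_2(\Z)$.

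\begin{maintheorem}\label{thm:exc}
The component of an exceptional graph $G$ is the orbit $\Pi_G\cdot G$. For $g\ge2$, the group $\Mod(\Sigma_g)[G]$ has a finite-index subgroup that is free of rank $2g$, and it has infinite index in $\Mod(\Sigma_g)$.
\end{maintheorem}

Below, $2^k$ stands for $k\ge0$ entries equal to $2$.

\begin{maincor}\label{cor:count}
Let $d$ be the degree partition of a unicellular graph on $\Sigma_g$. The number of components of $\tK_{d,g}$ is given by the following table.
\[
\begin{array}{l|l}
d & \text{number of components}\\ \hline
(4g,2^k)\text{ or }(2g+1,2g+1,2^k),\ g\ge2 & \infty\\
(4,2^k),\ g=1 & 3(k+1)\\
(3,3,2^k),\ g=1 & (k+1)(k+2)\\
\text{any other partition with an odd entry} & 1\\
\text{any other partition with only even entries} & 2^{2g}-1
\end{array}
\]
\end{maincor}

So the mod-$2$ class is a complete invariant for every even partition except $(4g,2^k)$, and for that partition it is complete only when $(g,k)=(1,0)$.

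The classification also has a quantitative consequence. For $d=(4,\dots,4)$, Sane \cite{San19} bounded the diameter of $\K_{d,g}$ by $3g^2+9g-12$. The true order of growth is linear.

\begin{maintheorem}\label{thm:diam}
There is an absolute constant $C$ such that any two non-exceptional unicellular maps with the same degree partition and $m$ edges are at distance at most $Cm$ in $\K_{d,g}$. If all degrees are at least $3$, the diameter of the non-exceptional component lies between $(1-o(1))g$ and $6Cg$ as $g\to\infty$, uniformly in $d$.
\end{maintheorem}

To prove Theorem \ref{thm:main}, we contract spanning trees to reduce to graphs with one vertex, and then show that surgeries can change the tree. The stabilizer of a one-vertex graph is computed from an explicit configuration of curves.

Several ingredients come from earlier work. We use the Dehn twists that \cite{San20,SS} realize by surgeries, and the generating set for $\Mod(\Sigma_g)[x]$ from \cite{SS}. Transporting surgeries through an edge contraction is an idea from \cite{San20}. That paper also observes that $\K_{d,g}$ can be disconnected and that free groups arise from suitable one-vertex graphs. Gross and \v{S}arkovi\'c \cite[Theorem 2.2]{GS} recently proved, in the language of chord diagrams, that the non-antipodal one-vertex maps of a given genus are connected by surgeries. This is our Lemma \ref{lem:onevertex}, and we use their averaging argument. They conjecture that the corresponding graph of genus-$g$ diagrams with $n$ chords has diameter of order $n+g^2$. Our proof of Theorem \ref{thm:diam} shows that this fails for $n=2g$.

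\para{Outline} Section \ref{sec:background} sets up the combinatorics and characterizes exceptional graphs. Section \ref{sec:maps} connects the non-exceptional maps. Section \ref{sec:stab} computes stabilizers and proves Theorem \ref{thm:main}. Section \ref{sec:exc} proves Theorem \ref{thm:exc} and Corollary \ref{cor:count}, and Section \ref{sec:diam} proves Theorem \ref{thm:diam}.

\section{Background on unicellular graphs and surgeries}\label{sec:background}

Let $\lambda$ be an embedded arc that meets $G$ only at its endpoints, which are interior points of edges. Thicken $\lambda$ to a band, and replace the two sides of the band lying in $G$ by the other two. This move is a \boldit{surgery} if the result is unicellular. As in \cite{SS}, the endpoints may lie on opposite sides of one edge. They cannot lie on the same side of one edge, since the move would split off a circle.

Euler's formula gives $\sum(d_i-2)=4g-2$. The boundary of the face vanishes mod $2$, so the mod-$2$ cycles of $G$ map isomorphically onto $H_1(\Sigma_g;\Z/2\Z)$. In particular $[G]\neq0$ when all degrees are even. A surgery changes the cycle $G$ by the boundary of a band, so it preserves $[G]$.

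\para{Pairings} Fix a finite set $H$ and a permutation $\rho$ of $H$ with cycle lengths $d$. We call the elements of $H$ half-edges and the cycles of $\rho$ vertices. A \boldit{labeling} of $G$ identifies its half-edges with $H$ so that $\rho$ is the counterclockwise rotation at each vertex. Surgeries take place away from the vertices, so they make sense for labeled graphs.

The edges of a labeled graph define a \boldit{pairing}, that is, an involution $\alpha\colon h\mapsto\bar h$ of $H$ without fixed points. We also view $\alpha$ as its set of edges $\{h,\bar h\}$. The faces of a pairing are the cycles of $\phi=\rho\alpha$, and the pairing is \emph{unicellular} if there is just one. This cycle, written as a cyclic word, is the \boldit{coding}. It lists the sides of the polygon $\Sigma_g\setminus G$, the letter $h$ standing for the right side of the edge leaving along $h$. Two labeled unicellular graphs have the same pairing exactly when they differ by a mapping class.

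Two edges are \boldit{linked} if their letters alternate in the coding. The \boldit{dual curve} $e^*$ of an edge $e$ is the closed curve formed by a chord of the polygon joining the two sides of $e$. Dual curves meet once if the edges are linked, and are disjoint otherwise. They span $H_1(\Sigma_g;\Z/2\Z)$, and form a basis if $G$ has one vertex. In particular, there are linked edges if and only if $g\ge1$. A graph with at least two edges is antipodal if and only if its edges are pairwise linked.

To \emph{re-pair} two edges is to pair their four half-edges in another way. A \boldit{switch} is a re-pairing that takes one unicellular pairing to another. Pairings connected by switches are \boldit{equivalent}.

\begin{lemma}[Sane \cite{San19}]\label{lem:switch}
Two edges admit a switch if and only if they are unlinked. The switch is then unique: if the letters occur in the cyclic order $u,v,\bar v,\bar u$, the new edges are $\{u,v\}$ and $\{\bar u,\bar v\}$. Every switch is induced by a surgery.
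\end{lemma}

\begin{proof}
Passing to $\{u,v\},\{\bar u,\bar v\}$ multiplies $\phi$ on the right by $(u\ \bar v)(v\ \bar u)$. The product has one cycle if $\{u,\bar v\}$ and $\{v,\bar u\}$ alternate in the coding, and three otherwise. Exactly one of the three pairings of four points on a circle alternates, which gives the criterion. A band between the sides $u$ and $\bar v$ produces this re-pairing.
\end{proof}

We call this switch \emph{joining $u$ to $v$}.

\para{Freezing edges} Let $F$ be a set of disjoint pairs in $H$. The half-edges not used by $F$ are its \boldit{stubs}; they form a set $H_F$. Let $\alpha_F$ exchange the elements of each pair and fix the stubs. Assume that every cycle of $\rho\alpha_F$ contains a stub, and let $\rho_F$ be the first-return map of $\rho\alpha_F$ to $H_F$. The assumption holds if $F$ is a proper subset of a unicellular pairing. It also holds if $F$ is a forest with a stub in every component. Passing to $(H_F,\rho_F)$ is ribbon graph contraction (compare \cite{Chm}), and we call it \boldit{freezing} $F$.

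\begin{lemma}\label{lem:freeze}
Restriction is a bijection from pairings of $(H,\rho)$ containing $F$ to pairings of $(H_F,\rho_F)$. It preserves the number of faces, and acts on codings by erasing the letters of $F$. In particular, switches after freezing lift to switches before freezing.
\end{lemma}

\begin{proof}
If $\alpha\supset F$, then $\rho\alpha$ agrees with $\rho\alpha_F$ outside $H_F$. So each of its cycles meets $H_F$, and its first-return map is $\rho_F\alpha|_{H_F}$.
\end{proof}

We will use three examples, in which integers denote consecutive half-edges at a vertex.
\begin{itemize}
\item Freezing a \boldit{handle} $\{i,i+2\},\{i+1,i+3\}$ deletes these four half-edges from their vertex.
\item Freezing $\{i-1,i+1\}$ deletes $i-1,i,i+1$ from their vertex and makes $i$ a \emph{leaf}, that is, a vertex of degree $1$.
\item Freezing a forest collapses each of its components to a vertex.
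\end{itemize}
In the last case the collapse can be carried out on $\Sigma_g$. The map $G\mapsto G/F$ is a $\Mod(\Sigma_g)$-equivariant bijection from labeled unicellular graphs containing $F$ to unicellular graphs labeled by $(H_F,\rho_F)$. Its inverse inserts the prescribed plane trees in small disks around the vertices. A surgery on $G/F$ misses these disks, so it lifts to a surgery on $G$.

\begin{lemma}\label{lem:char}
For $g\ge1$, the following conditions on a unicellular graph $G$ are equivalent.
\begin{enumerate}
\item $G$ is not exceptional.
\item $G$ has a leaf, or a spanning tree $Y$ such that $G/Y$ is not antipodal.
\item $G$ has a \boldit{witness}: three edges of which exactly one pair is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose there is no leaf. After contracting edges to remove the vertices of degree $2$, we may assume that all degrees are at least $3$ and that $G$ is not antipodal. It suffices to find two unlinked edges whose removal leaves $G$ connected, since $Y$ can then be chosen to avoid both.

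If $G$ has a bridge, each side of it contains a cycle. Take an edge from a cycle on each side. These edges are unlinked, because the letters of the bridge separate the two sides in the coding.

If there is no bridge, take unlinked edges $e=\{u,\bar u\}$ and $f=\{v,\bar v\}$, with coding $uAvB\bar vC\bar uD$. We are done unless their removal disconnects $G$. In that case there are two components, and $e$ and $f$ both run between them. The boundary walk changes component exactly at these four letters, so $A$ and $C$ contain all the letters of one component $X$. If $X$ has $j$ vertices, it has at least $(3j-2)/2>j-1$ edges, so some edge $z$ lies on a cycle of $X$. Then $e$ and $z$ are unlinked, and their removal leaves $G$ connected.

$(2)\Rightarrow(3)$. The edge at a leaf is linked with nothing, so it forms a witness with any linked pair. Otherwise, take unlinked edges $e,f$ of $G/Y$. Since $e^*+f^*\ne0$ in mod-$2$ homology, some edge is linked with exactly one of them.

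$(3)\Rightarrow(1)$. Two edges of an exceptional graph are unlinked exactly when they lie on the same edge of the underlying antipodal graph. This relation is transitive, so there is no witness.
\end{proof}

The only one-vertex coding in genus $1$ is $ab\bar a\bar b$. Hence a non-exceptional graph without leaves has $g\ge2$.

\section{Connecting unicellular maps}\label{sec:maps}

This section proves the following.

\begin{proposition}\label{prop:maps}
All non-exceptional unicellular pairings of $(H,\rho)$ are equivalent.
\end{proposition}

We start with two base cases.

\begin{lemma}\label{lem:leaf}
If $d=(4g+1,1)$, all unicellular pairings are equivalent.
\end{lemma}

\begin{proof}
We induct on $g$. For $g=0$ there is only one pairing. Let $g\ge1$, let $\ell$ be the half-edge at the leaf, and identify the other half-edges with $\Z/(4g+1)$ so that $\rho(i)=i+1$. A unicellular pairing describes a one-vertex unicellular map $M$ with a leaf attached in one corner.

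If $h=\bar\ell$, then $h,\ell,h+1$ are consecutive in the coding, so we may join $\ell$ to $h+1$. This moves the leaf to the next corner and does not change $M$. After $4g$ such switches the leaf is back in its corner and all labels have decreased by $1$. Thus the equivalence class depends only on the unlabeled map $M$.

We may also move one end $u$ of an edge of $M$ to any corner, provided the result is unicellular. To do so, bring the leaf to that corner and replace $\{\ell,h\},\{u,\bar u\}$ by $\{\ell,u\},\{h,\bar u\}$.

Deleting an edge $\{a,\bar a\}$ from $M$ leaves two faces. Reinserting it gives one face whenever its ends lie in different faces, so each end can be moved freely within its face. As there is only one vertex, some half-edge $b$ has its two adjacent corners in different faces. We can therefore make $a,b,\bar a$ consecutive at the vertex. Now delete $\{b,\bar b\}$ instead. One face is the monogon that contained $b$, and the other contains all remaining corners. So $\bar b$ can be moved to make $a,b,\bar a,\bar b$ consecutive.

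After shifting labels, every pairing is thus equivalent to one containing the handle $\{0,2\},\{1,3\}$. Freeze this handle and apply the inductive hypothesis.
\end{proof}

Suppose now that there is one vertex, so $H=\Z/4g$ and $\rho(i)=i+1$. The \emph{length} of an edge is the cyclic distance between its half-edges. A unicellular pairing has no edge of length $1$. It is antipodal if and only if $\alpha$ commutes with $\phi$. This is equivalent to $\alpha$ commuting with $\rho$, and hence to every edge having length $2g$.

\begin{lemma}[Gross--\v{S}arkovi\'c \cite{GS}]\label{lem:onevertex}
If $d=(4g)$ and $g\ge2$, all non-antipodal unicellular pairings are equivalent.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of unicellular pairings containing $\{i-1,i+1\}$. Freezing this edge and applying Lemma \ref{lem:leaf} shows that $S_i$ lies in one equivalence class. A pairing made of $g$ handles, suitably rotated, lies in $S_i\cap S_{i+1}$. It therefore suffices to create an edge of length $2$, which we do following \cite{GS}.

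Put $N=4g$. Define $t_h\in\{1,\dots,N-1\}$ by $\bar h=\phi^{t_h}(h)$, and set $s_h=t_h+t_{h+1}$. Since $t_h+t_{\bar h}=N$, the average of the $s_h$ is $N$. Since $h+1=\phi(\bar h)$, we have $h+2=\phi^{s_h+2}(h)$. If every $s_h$ equals $N$, then $\rho^2=\phi^2$, so $\alpha\rho\alpha=\rho$ and the pairing is antipodal.

Otherwise, there is an $h$ with $s_h\ge N>s_{h+1}$. Number the positions in the coding mod $N$, with $h$ at position $0$. The letters $h+2$ and $\overline{h+2}$ are at positions
\[
P=s_h+2-N\ge2,\qquad Q=P+t_{h+2}=t_h+s_{h+1}+2-N\le t_h+1.
\]
Position $t_h$ holds $\bar h$ and position $t_h+1$ holds $h+1$. Neither of these is $\overline{h+2}$. Thus $0<P<Q<t_h$, and we may join $h$ to $h+2$.
\end{proof}

To handle more vertices, we consider \emph{spanning trees} of $(H,\rho)$: sets of disjoint pairs of half-edges that join the vertices into a tree. Let $Y$ be one, let $\{u,v\}\in Y$, and let $s$ be a stub of $Y$ on the same side of this edge as $u$. Replacing $\{u,v\}$ by $\{s,v\}$ gives another spanning tree. We say that this move \boldit{frees $u$ using $s$}.

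\begin{lemma}\label{lem:trees}
Two spanning trees on the same vertices are related by such moves, provided they have at least one stub.
\end{lemma}

\begin{proof}
Let $\{s,t\}$ be an edge of the second tree. It suffices to move the first tree to one containing $\{s,t\}$, since we can then contract this edge and induct on the number of vertices. Because there is a stub, $s$ and $t$ are not both at leaves. Say $s$ is not.

We first make $s$ a stub. Root the tree at a vertex with a stub. This stub can be used to free any half-edge that points away from the root. If $s$ points toward the root, choose another half-edge at the same vertex, free it if necessary, and use it to free $s$.

Now root the tree at the vertex of $s$. At the vertex of $t$, let $t_0$ be the half-edge pointing toward the root. We arrange that $t_0=t$. If $t$ is a stub, free $t_0$ using $t$. If $t\ne t_0$ is not a stub, free $t$ using $s$, then $t_0$ using $t$, then $s$ using $t_0$. In either case $s$ ends as a stub and $t$ points toward it. Finally, free the partner of $t$ using $s$.
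\end{proof}

If $(H,\rho)$ has no leaves and $g\ge2$, each spanning tree $Y$ has $4g$ stubs. Let $U_Y$ be the set of unicellular pairings that contain $Y$ and are not antipodal after freezing $Y$. By Lemma \ref{lem:onevertex}, $U_Y$ is a nonempty subset of one equivalence class.

\begin{lemma}\label{lem:exchange}
In this setting, let $F$ be a spanning tree with one edge removed. The sets $U_Y$ with $Y\supset F$ all lie in one equivalence class. Moreover, two distinct spanning trees $Y,Y'\supset F$ satisfy $U_Y\cap U_{Y'}\neq\emptyset$.
\end{lemma}

\begin{proof}
Freezing $F$ leaves two vertices, of degrees $p\ge q$ with $p+q=4g+2$. We have $p\ge5$, and $q\ge2$ because there are no leaves. Name the half-edges in cyclic order $u_i$ ($i\in\Z/p$) and $v_j$ ($j\in\Z/q$), and put $Y_{i,j}=F\cup\{\{u_i,v_j\}\}$. Freezing $Y_{i,j}$ gives one vertex with cyclic order
\[
u_{i+1},\dots,u_{i-1},v_{j+1},\dots,v_{j-1}.
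\]

There is a unicellular pairing of $\Z/4g$ with edges of lengths $2$ and $3$: take $\{1,3\}$, $\{2,5\}$, $\{4,7\}$, $\{6,8\}$, followed by $g-2$ handles. Indeed, for $g=2$ its coding is $(1\,4\,8\,7\,5\,3\,2\,6)$. Let $k\in\{2,3\}$. Rotating this example gives a unicellular pairing that contains $Y_{i,j}$ and the edge $\{u_{i-k},v_{j+1}\}$, which has length $k$ after freezing $Y_{i,j}$. If we freeze $Y_{i-k,j+1}$ instead, then $\{u_i,v_j\}$ has length $k$. Since $k<2g$, the pairing lies in $U_{Y_{i,j}}\cap U_{Y_{i-k,j+1}}$. The lemma follows because $(-2,1)$ and $(-3,1)$ generate $\Z/p\times\Z/q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:maps}]
If there are no leaves, every non-exceptional pairing lies in some $U_Y$ by Lemma \ref{lem:char}. Lemmas \ref{lem:trees} and \ref{lem:exchange} finish the proof in this case.

Suppose there is a leaf, with half-edge $\ell$. Every unicellular pairing contains a spanning tree $Y$ of the remaining vertices, and such a tree has $4g+1$ stubs on those vertices. By Lemma \ref{lem:leaf}, the unicellular pairings containing a given $Y$ lie in one class. Any of these stubs can be paired with $\ell$ in such a pairing, since we may shift the labels after freezing $Y$.

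By Lemma \ref{lem:trees}, it remains to compare $Y$ with the tree $Y'$ obtained by replacing $\{u,v\}$ with $\{s,v\}$. Freeze $F=Y\cap Y'$. Then $s$ and $u$ lie at the same vertex. Moving one step at a time around this vertex, we may assume $\rho_F(s)=u$. Choose a unicellular pairing containing $Y$ and $\{\ell,s\}$. The letters $s,\ell,u$ are consecutive in the frozen coding, so we have the cyclic order $\ell,u,v,s$. Joining $\ell$ to $u$ gives a pairing containing $Y'$.
\end{proof}

\section{Stabilizer groups in $\Mod(\Sigma_g)$}\label{sec:stab}

For a labeled graph $G$, let $\Stab(G)$ be the group of mapping classes $f$ such that $G$ and $f(G)$ are connected by surgeries as labeled graphs. This group is constant along components, and
\begin{equation}\label{eq:stab}
\Stab(f(G))=f\Stab(G)f^{-1},\qquad \Stab(G/F)\le\Stab(G)\le\Mod(\Sigma_g)[G]
\end{equation}
for any mapping class $f$ and any forest $F$ as in Section \ref{sec:background}. Proposition \ref{prop:maps} has the following consequence.
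\begin{itemize}
\item[$(*)$] If $G$ and $G'$ are non-exceptional and labeled by the same $(H,\rho)$, then $G'$ is connected by surgeries to $f(G)$ for some $f\in\Mod(\Sigma_g)$.
\end{itemize}

For unlinked edges $e,f$ whose letters have cyclic order $u,v,\bar v,\bar u$, let $e\#f$ be the simple closed curve made of a chord from $u$ to $v$ and a chord from $\bar v$ to $\bar u$. We write $T_c$ for the Dehn twist about $c$. The next lemma is from \cite{San20} and \cite[Section 3]{SS}. We recall the proof to make clear that it respects labels and allows all degrees.

\begin{lemma}\label{lem:twists}
A surgery between the two sides of an edge $e$ replaces $G$ by $T_{e^*}^{\pm2}(G)$, and both signs occur. If $e$ and $f$ are unlinked, then $T_{e\#f}\in\Stab(G)$.
\end{lemma}

\begin{proof}
The first surgery takes place in an annulus around $e^*$. The new edge runs once around the annulus along each long side of the band, both times in the same direction. The order of the two endpoints on $e$ determines that direction.

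For the second statement, join $e^*$ to $f^*$ by an arc in the face. A regular neighborhood of the union is a pair of pants $P$ with boundary curves $e^*$, $f^*$ and $e\#f$. Draw $P$ as a round disk with outer boundary $e\#f$ and two holes placed symmetrically on the horizontal diameter. We may take $G\cap P$ to be the two outer segments of this diameter. Let $\lambda$ run from the left segment over the left hole, between the holes, and under the right hole to the right segment.

The band move along $\lambda$ connects the inner end of each segment to the outer end of the other. This is the switch of Lemma \ref{lem:switch}, so it is a surgery. It replaces $G\cap P$ by $\tau(G\cap P)$, where $\tau$ is the clockwise half twist exchanging the holes, followed by a full counterclockwise twist of each hole. A second surgery, along $\tau(\lambda)$, gives $\tau^2(G\cap P)$. Since $\tau^2=(T_{e\#f}T_{e^*}^{-2}T_{f^*}^{-2})^{\pm1}$, the first statement gives the result.
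\end{proof}

A \emph{chain} is a sequence of simple closed curves in which consecutive curves meet once and all others are disjoint. We use two known generating sets.

\begin{theorem}[Humphries generators, {\cite[Section 4.4]{FM}}]\label{thm:hum}
Let $h\ge2$, let $c_1,c_2,\dots$ be a chain, and let $c_0$ be a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$. On $\Sigma_h$, the twists about $c_0,\dots,c_{2h}$ generate $\Mod(\Sigma_h)$. A regular neighborhood of $c_1\cup\dots\cup c_{2h+1}$ has genus $h$ and two boundary components, and its mapping class group is generated by the twists about $c_0,\dots,c_{2h+1}$.
\end{theorem}

\begin{theorem}[Salter--Sane {\cite[Theorem 4.2]{SS}}]\label{thm:ss}
Let $g\ge3$, and let $\xi,\eta$ be simple closed curves on $\Sigma_g$ meeting once. If $x$ is the mod-$2$ class of $\xi$, then $T_\eta^2$ and the mapping classes supported in the complement of $\xi$ together generate $\Mod(\Sigma_g)[x]$.
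\end{theorem}

\para{A model graph} For $g\ge1$, let $G_0$ be a graph with coding
\[
a_1b_1\cdots a_gb_g\,\bar a_g\bar b_g\cdots\bar a_1\bar b_1 .
\]
Removing the blocks $a_ib_i\bar a_i\bar b_i$ one at a time shows that the surface has genus $g$, so $G_0$ has one vertex. The only linked pairs are $a_i,b_i$. Let $G_0^+$ be $G_0$ with a short edge ending in a leaf added at its vertex. Give both graphs arbitrary labelings.

Draw the polygon with a horizontal diagonal $\xi$ so that, from left to right, the upper sides are $a_1,b_1,\dots,a_g,b_g$ and the lower sides are $\bar b_1,\bar a_1,\dots,\bar b_g,\bar a_g$. Each gluing preserves the left-to-right direction. The diagonal $\xi$ becomes a simple closed curve meeting every dual curve once, so $[\xi]=[G_0]$.

For distinct upper sides $u,v$, let $c(u,v)$ consist of a chord from $u$ to $v$ and a chord from $\bar u$ to $\bar v$. This curve misses $\xi$, and it equals $u\#v$ when the edges are unlinked. Put
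\[
\eta=\beta_0=a_1^*,\qquad \beta_{2i-1}=c(a_i,b_i)\quad(1\le i\le g),\qquad \beta_{2i}=c(a_i,a_{i+1})\quad(1\le i<g).
\]
Let the curves $\beta_{2i-2},\beta_{2i-1},\beta_{2i}$, when defined, cross $a_i$ in this order from left to right. Then $\beta_{2i-1}$ meets $\beta_{2i}$ once in the upper half, and meets $\beta_{2i-2}$ once in the lower half. There are no other crossings among the $\beta_j$. Hence
\[
\xi,\ \eta,\ \beta_1,\ \dots,\ \beta_{2g-1}
\]
is a chain. For $g\ge3$, put $\gamma=c(a_1,a_3)$. Let it cross $a_1$ between $\beta_1$ and $\beta_2$, and $a_3$ between $\beta_4$ and $\beta_5$.

The curves $\gamma,\beta_2,\beta_4$ bound a pair of pants, made of one hexagon in each half of the polygon. The curve $\beta_3$ crosses it in one arc from $\beta_2$ to $\beta_4$. Therefore $\gamma$ is isotopic to a boundary component of a regular neighborhood of $\beta_2\cup\beta_3\cup\beta_4$. Likewise, for $g\ge2$ the pair of pants bounded by $a_1^*$, $a_2^*$ and $\beta_2=a_1\#a_2$ shows that $a_2^*$ is isotopic to a boundary component of a regular neighborhood of $\eta\cup\beta_1\cup\beta_2$.

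\begin{lemma}\label{lem:model}
For $g\ge2$, both $\Stab(G_0)$ and $\Stab(G_0^+)$ contain $T_\eta^2,T_{\beta_1},\dots,T_{\beta_{2g-1}}$. For $g\ge3$ they also contain $T_\gamma$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:twists} gives all of these except the twists $T_{\beta_{2i-1}}$. Choose $j=i\pm1$ with $1\le j\le g$. The curves $c(a_i,b_i)$, $c(a_i,a_j)$ and $c(b_i,a_j)$ are the three cycles of an embedded theta graph with one vertex in each half of the polygon. The first two meet once, so a regular neighborhood of this graph is a one-holed torus. Its mapping class group is generated by the twists about the last two cycles. Both of those twists are supplied by Lemma \ref{lem:twists}.
\end{proof}

\begin{proposition}\label{prop:leafstab}
If a labeled unicellular graph $G$ has a leaf, then $\Stab(G)=\Mod(\Sigma_g)$.
\end{proposition}

\begin{proof}
The case $g=0$ is trivial. Otherwise, contract a spanning tree of the vertices other than one leaf. By \eqref{eq:stab} and $(*)$, it suffices to treat $G_0^+$. Its leaf edge $f$ is unlinked with every other edge $e$. Since $f^*$ bounds a disk, $e\#f$ is isotopic to $e^*$. So $\Stab(G_0^+)$ contains every $T_{e^*}$. For $g=1$ these twists generate $\Mod(\Sigma_1)$. For $g\ge2$, apply Lemma \ref{lem:model} and Theorem \ref{thm:hum} to the chain $\eta,\beta_1,\dots,\beta_{2g-1}$, with $c_0=a_2^*$.
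\end{proof}

\begin{proposition}\label{prop:onestab}
If $G$ is a labeled non-antipodal unicellular graph with one vertex and $x=[G]$, then $\Stab(G)=\Mod(\Sigma_g)[x]$.
\end{proposition}

\begin{proof}
Here $g\ge2$, and by \eqref{eq:stab} and $(*)$ we may take $G=G_0$. Invariance of $[G]$ gives $\Stab(G_0)\le\Mod(\Sigma_g)[x]$. We prove the reverse inclusion.

\para{Case 1: $g\ge3$} The element $T_{\beta_1}T_{\beta_2}T_{\beta_3}T_{\beta_4}\in\Stab(G_0)$ sends $\beta_i$ to $\beta_{i+1}$ for $i=1,2,3$. Conjugating $T_\gamma$ by its inverse gives the twist about a boundary component of a regular neighborhood of $\beta_1\cup\beta_2\cup\beta_3$. A regular neighborhood of $\beta_1\cup\dots\cup\beta_{2g-1}$ is the complement of an annulus with core $\xi$. By Theorem \ref{thm:hum}, $\Stab(G_0)$ contains every mapping class supported there. It also contains $T_\eta^2$, so Theorem \ref{thm:ss} applies.

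\para{Case 2: $g=2$} Let $K=\langle T_\eta^2,T_{\beta_1},T_{\beta_2},T_{\beta_3}\rangle\le\Stab(G_0)$. We first show that $K$ has index at most $2$ in $\Mod(\Sigma_2)[x]$.

By the Birman--Hilden theorem \cite[Section 9.4]{FM}, the quotient of $\Mod(\Sigma_2)$ by the hyperelliptic involution is the mapping class group of a sphere with six marked points. The group $B=\langle T_\eta,T_{\beta_1},T_{\beta_2},T_{\beta_3}\rangle$ maps onto the stabilizer of one marked point. It contains the involution, which is $(T_\eta T_{\beta_1}T_{\beta_2}T_{\beta_3})^5$, so it has index $6$. Also, $B$ is a quotient of the braid group on five strands, in which $\langle\sigma_1^2,\sigma_2,\sigma_3,\sigma_4\rangle$ is the index-$5$ subgroup of braids whose permutation fixes $1$. So $K$ has index at most $30$ in $\Mod(\Sigma_2)$, while $\Mod(\Sigma_2)[x]$ has index $15$.

It remains to find an element of $\Stab(G_0)$ outside $K$. By $(*)$ and the index bound, there are at most two components of labeled non-antipodal one-vertex graphs with class $x$. The operation $r$ that shifts all labels by $1$ permutes these components, so $r^2$ fixes each of them. The half-turn of the octagon $a_1b_1a_2b_2\bar a_2\bar b_2\bar a_1\bar b_1$ respects the gluings. It defines an involution $s$ of $\Sigma_2$ that preserves $G_0$ and rotates its eight half-edges by four places. Thus $s(G_0)=r^4(G_0)$, and $s\in\Stab(G_0)$.

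Let $q$ be the quadratic refinement of the mod-$2$ intersection form with $q(a_1^*)=q(b_1^*)=1$ and $q(a_2^*)=q(b_2^*)=0$. The classes of $\beta_1,\beta_2,\beta_3$ are $a_1^*+b_1^*$, $a_1^*+a_2^*$ and $a_2^*+b_2^*$. Each has $q=1$, so $K$ preserves $q$. But $s$ exchanges $a_1^*$ and $a_2^*$, so $s\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Label $G$ and $G'$ by the same $(H,\rho)$. By $(*)$, the graph $G'$ is connected to some $f(G)$. If all degrees are even and $[G]=[G']$, then $f$ fixes $[G]$. It therefore suffices to show that $\Stab(G)$ is $\Mod(\Sigma_g)$ in case (1), and contains $\Mod(\Sigma_g)[x]$ in case (2). Proposition \ref{prop:leafstab} does this if there is a leaf. So assume there is none; then $g\ge2$.

In case (2), Lemma \ref{lem:char} gives a spanning tree $Y$ with $G/Y$ not antipodal. Since $[G/Y]=[G]$, Proposition \ref{prop:onestab} and \eqref{eq:stab} give the inclusion.

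In case (1), by $(*)$ it is enough to find one non-exceptional graph with full stabilizer. Take any spanning tree. It has an edge for which the degrees on each side have odd sum, since otherwise every vertex would have even degree. Remove this edge to get a forest $F$. By Lemma \ref{lem:exchange}, there is a graph $G_1$ containing distinct spanning trees $Y=F\cup\{e\}$ and $Y'=F\cup\{e'\}$ such that neither $G_1/Y$ nor $G_1/Y'$ is antipodal.

Both vertices of $G_1/F$ have odd degree. Deleting $e$ from this graph leaves a mod-$2$ cycle representing $y=[G_1/Y]$, and deleting $e'$ leaves one representing $y'=[G_1/Y']$. Their sum is the nonzero cycle $e+e'$, so $y\ne y'$. By Proposition \ref{prop:onestab}, $\Stab(G_1)$ contains both $\Mod(\Sigma_g)[y]$ and $\Mod(\Sigma_g)[y']$.

These two subgroups generate $\Mod(\Sigma_g)$. Indeed, $\Mod(\Sigma_g)$ maps onto $\Sp_{2g}(\Z/2\Z)$. By Witt's theorem, the orbits of $\Mod(\Sigma_g)[y]$ on nonzero classes have sizes $1$, $2^{2g-1}$ and $2^{2g-1}-2$. The orbit of $y$ under $\Stab(G_1)$ is a union of these, and its size divides $2^{2g}-1$. Its size is not $1$, because $y'$ is the only nonzero class fixed by $\Mod(\Sigma_g)[y']$. For $g\ge2$, neither $2^{2g-1}+1$ nor $2^{2g-1}-1$ divides $2^{2g}-1$. So the orbit contains every nonzero class, and $\Stab(G_1)=\Mod(\Sigma_g)$.
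\end{proof}

\section{The exceptional components}\label{sec:exc}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Let $G$ subdivide the antipodal graph $A$. Let $c_1,\dots,c_n$ be the dual curves of $A$, drawn as diameters of the $2n$-gon. A surgery on $G$ is also a surgery on $A$. All edges of $A$ are linked, so by Lemma \ref{lem:switch} the band joins the two sides of one edge of $A$. Such a move does not change the number of degree-$2$ vertices on any edge of $A$. By Lemma \ref{lem:twists}, the neighbors of $G$ are therefore exactly the graphs $T_{c_i}^{\pm2}(G)$. By equivariance, the component of $G$ is its orbit under
\[
\Lambda=\langle T_{c_1}^2,\dots,T_{c_n}^2\rangle .
\]
The involution $\iota$ reverses each edge of $A$, so it preserves $G$ up to isotopy. It thus suffices to show that $\langle\Lambda,\iota\rangle=\Pi_G$.

For $g=1$, this is the standard generating set of the level-$2$ subgroup. Let $g\ge2$. The fixed points of $\iota$ are $p$, the $n$ midpoints of the edges of $A$, and, if $n=2g$, the vertex of $A$. By the Birman--Hilden theorem, the centralizer of $\iota$ modulo $\langle\iota\rangle$ is the mapping class group of the marked sphere $\Sigma_g/\iota$. The curve $c_i$ covers an arc from $p$ to the $i$th midpoint, and $T_{c_i}$ maps to the half twist on this arc. So $T_{c_i}^2$ maps to the push of $p$ around that midpoint. The arcs meet only at $p$ and reach at least $2g$ of the other $2g+1$ branch points. Hence these pushes generate the point-pushing subgroup, which is free of rank $2g$. This proves $\langle\Lambda,\iota\rangle=\Pi_G$.

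The mapping classes that fix $G$ itself are represented by rotations of the polygon, so they form a finite group. Therefore $\Pi_G$ has finite index in $\Mod(\Sigma_g)[G]$. Since $\Pi_G$ is an extension of a free group of rank $2g$ by $\Z/2\Z$, it contains such a free group with index $2$. Finally, $\Mod(\Sigma_g)$ contains $\Z^2$ for $g\ge2$, so it is not virtually free. Thus $\Mod(\Sigma_g)[G]$ has infinite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Exceptional graphs occur precisely for the partitions in the first three rows. The last two rows follow from Theorem \ref{thm:main}, since $\Mod(\Sigma_g)$ is transitive on nonzero mod-$2$ classes. The first row follows from Theorem \ref{thm:exc}.

In the second and third rows every graph is exceptional, with $n=2$ and $n=3$ respectively. So we count orbits of the level-$2$ subgroup $\Pi$, which is normal of index $6$ in $\SL_2(\Z)$. The group $\SL_2(\Z)$ is transitive on antipodal graphs with $n$ edges. Each stabilizer is cyclic of order $2n$ and meets $\Pi$ in $\{\pm I\}$. Hence $\Pi$ has $6/n$ orbits on these graphs. Since $-I$ preserves each edge, different distributions of $k$ vertices among the edges of a given antipodal graph lie in different orbits. The total is $\frac6n\binom{k+n-1}{n-1}$, as claimed.
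\end{proof}

\section{The diameter of the combinatorial surgery graph}\label{sec:diam}

We first connect two pairings by a short sequence of bounded changes. Proposition \ref{prop:maps} will then realize each change by a bounded number of switches. For pairings $\alpha,\omega$ of $(H,\rho)$, let $\delta(\alpha,\omega)$ be the number of edges of $\alpha$ not in $\omega$. This is a metric.

\begin{lemma}\label{lem:step}
If $\alpha\ne\omega$ are unicellular, there is a unicellular pairing $\alpha'$ with $\delta(\alpha,\alpha')\le6$ and $\delta(\alpha',\omega)<\delta(\alpha,\omega)$.
\end{lemma}

\begin{proof}
Choose an edge $e\in\omega\setminus\alpha$, and re-pair two edges of $\alpha$ to create $e$. The result has one or three faces. Freeze $(\alpha\cap\omega)\cup\{e\}$, which is a proper subset of $\omega$. It suffices to show that, after freezing, three faces can be merged by at most two more re-pairings.

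Suppose some edge has its letters $u,\bar u$ in different faces. Choose a letter $v$ in the third face. The two re-pairings of these edges multiply $\phi$ by $(u\ \bar v)(v\ \bar u)$ and by $(u\ v)(\bar u\ \bar v)$. If $\bar v$ is in the face of $u$, the second merges all three faces. Otherwise the first does.

If there is no such edge, the frozen graph has three components, each with one face. They are not all trees, because $\omega$ gives a connected graph with the same numbers of vertices and edges. Re-pair an edge on a cycle with an edge of another component. This joins the two components. Its first transposition merges two faces and its second splits the result, so there are still three faces. Some component now has two faces, and hence has an edge bordering both. We are in the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Up to isomorphism there are finitely many $(H,\rho)$ with $|H|\le40$. By Proposition \ref{prop:maps}, there is a constant $C$ such that, for each of them, any two non-exceptional unicellular pairings are connected by at most $C$ switches.

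Let $\alpha,\omega$ be non-exceptional unicellular pairings with $m$ edges. By Lemma \ref{lem:step}, they are connected by a sequence of unicellular pairings with at most $m$ steps, each of $\delta$-length at most $6$. Suppose a term is exceptional. Then there are no leaves, so $g\ge2$, and this term has four pairwise linked edges. Freezing the other edges gives the antipodal pairing with one vertex of degree $8$. Replace it by a non-antipodal unicellular pairing of the same eight half-edges. The latter has a witness, which is also a witness before freezing. In this way we make every term non-exceptional, and each step now has $\delta$-length at most $14$.

Consider one step, between distinct pairings. If $g\ge1$, choose a witness for each of them. Freeze all common edges that belong to neither witness. At most $20$ edges remain, and both frozen pairings are non-exceptional by Lemma \ref{lem:char}. If $g=0$, freeze all common edges; the frozen pairings have no linked edges, so they are trees. In either case at most $C$ switches carry out the step. Thus $\alpha$ and $\omega$ are connected by at most $Cm$ switches. This holds for labeled pairings, and so also for maps.

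Now let all degrees be at least $3$ and $g\ge2$. Then $m\le6g-3$, which gives the upper bound $6Cg$. For the lower bound, fix a spanning tree $Y$ of $(H,\rho)$. There are $(4g-1)!!/(2g+1)$ unicellular pairings with one vertex \cite{HZ}, and exactly one is antipodal. So $\log|U_Y|=(2+o(1))g\log g$. A labeling of a map that contains $Y$ is determined by the corresponding spanning tree and the position of one label. Each map therefore arises from at most $2m\cdot2^m$ elements of $U_Y$. Hence the non-exceptional component has at least $g^{(2-o(1))g}$ vertices. By Lemma \ref{lem:switch}, each has fewer than $m^2<36g^2$ neighbors. The diameter is therefore at least $(1-o(1))g$.
\end{proof}

\end{document}
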